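# Symmetric tensors on Kronecker moduli spaces and Fano manifolds with big tangent bundle

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a Fano manifold of Picard number one with big tangent bundle need not be quasi-homogeneous: the orbits of its automorphism group can all have arbitrarily large codimension. The examples are Kronecker moduli spaces, including moduli spaces of stable sheaves on the projective plane, and quotients of Lagrangian Grassmannians by SL(2). In each case we compute the pseudoeffective cone of the projectivized tangent bundle.

## 1. Introduction

Let $X$ be a complex Fano manifold of Picard number one and dimension at least 2, and let $\mathcal O(1)$ be the ample generator of its Picard group. We denote by $\zeta$ the tautological class on the Grothendieck projectivization $\mathbb P(T_X)$, and by $H$ the pull-back of the class of $\mathcal O(1)$. The pseudoeffective cone of $\mathbb P(T_X)$ is spanned by $H$ and $\zeta-\tau(X)H$, where
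$$\tau(X)=\sup\{k/d\ :\ d>0,\ \mathrm H^0(X,\mathrm S^dT_X(-k))\neq0\}.$$
The tangent bundle is *big* if $\zeta$ lies in the interior of this cone, that is, if $\tau(X)>0$. The variety $X$ is *quasi-homogeneous* if $\mathrm{Aut}(X)$ has a dense orbit.

We will prove the following.

**Theorem 1.1.** *For all integers $m\ge3$ and $c\geq 1$ there is a Fano manifold $X$ of Picard number one and index $m$ such that $T_X$ is big and every orbit of $\mathrm{Aut}(X)$ has codimension at least $c$.*

This answers the question, raised by J. Liu [Li], whether there is a Fano manifold of Picard number one with big tangent bundle that is not quasi-homogeneous. The earlier examples known to me all have a dense orbit. Among them are the rational homogeneous spaces, the quintic del Pezzo threefold $V_5$ [HLS], and the horospherical varieties [Li]. Höring and Liu [HL] showed that $V_5$ is the only example containing a rational curve with trivial normal bundle. Fu and Liu [FL] computed $\tau$ for the rational homogeneous spaces of Picard number one.

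Our first examples are the moduli spaces $N=N(m;a,b)$ of stable $m$-tuples of linear maps $\mathbb C^a\to\mathbb C^b$, with $a$ and $b$ coprime. Their dimension is $mab-a^2-b^2+1$. Transposition and reflection give isomorphisms
$$N(m;a,b)\simeq N(m;b,a)\simeq N(m;a,ma-b)$$
(see [Dr]), so in positive dimension one may assume $a\le b\le ma/2$.

**Theorem 1.2.** *Let $m\ge3$, and let $a,b$ be coprime integers with $1\le a\le b<ma/2$. On the Fano manifold $N$, of Picard number one and index $m$, we have:*

*(i) $\mathrm H^0(\mathrm S^dT_N(-k))=0$ for $d<abk$;*

*(ii) $\mathrm H^0(\mathrm S^{abk}T_N(-k))\simeq\mathrm H^0(\mathcal O(k))^*$ for $k\ge0$;*

*(iii) $\dim \mathrm H^0(T_N)=m^2-1$;*

*(iv) the ring $\bigoplus_{d,j}\mathrm H^0(\mathrm S^dT_N(j))$ is finitely generated.*

*In particular $\tau(N)=1/(ab)$.*

The second construction starts from a quadratic space $V$ of odd dimension $m$ and a symplectic plane $U$, so that $V\otimes U$ is symplectic.

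**Theorem 1.3.** *Let $m\ge5$ be odd. Let $Y$ be the Grassmannian of all $m$-dimensional subspaces of $V\otimes U$, or that of its Lagrangian subspaces. Then $X=Y/\!/\mathrm{SL}(U)$ is a Fano manifold of Picard number one, and:*

*(i) $\mathrm H^0(\mathrm S^dT_X(-k))\simeq\mathrm H^0(\mathrm S^{d-mk}T_X)$ for $k\ge0$, so that $\tau(X)=1/m$;*

*(ii) every orbit of $\mathrm{Aut}(X)$ has codimension at least $m-3$.*

Both proofs follow the same plan. We write the variety as a quotient and regard symmetric tensors as functions on an open subset of the zero fibre of the moment map. We show that the complement of this subset has codimension at least 2, so these functions extend. It remains to compute invariants. The codimension estimate for $N$ is in Section 3, and Theorems 1.2 and 1.1 are proved in Section 4. Section 5 proves Theorem 1.3.

The count by Jordan types in Section 3 is Kac's [Ka], and its use for moment maps follows Crawley-Boevey [CB1, CB2]. The Fano property of $N$ is in [FRS], and vector fields on quiver moduli were computed in [BBFR]. We recover both facts along the way. The bigness of $T_N$, without the value of $\tau(N)$, can also be obtained from the $D$-simplicity of direct summands of polynomial rings [Sm] and Hsiao's criterion ([Hs], see also [Ma]). The use of the Springer map in Section 5 parallels [FL].

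## 2. Preliminaries

**Notation.** We work over $\mathbb C$. Negative symmetric powers are zero.

### 2.1. Symmetric tensors on a quotient

Let a reductive group $G$ act on a smooth irreducible variety $Y$. Let $Y^s\subset Y$ be a nonempty invariant open subset, and $\pi:Y^s\to X$ a principal $G$-bundle. Denote by $Z\subset T^*Y$ the zero scheme of the moment map. Its fibre over a point of $Y$ is the conormal space to the orbit of that point. Let $Z^s$ be the part of $Z$ over $Y^s$. Scaling the cotangent fibres defines a grading on sections over $Z$.

**Lemma 2.1.** *Assume that*
$$\dim(Z\setminus Z^s)\le2\dim Y-\dim G-2.\tag{1}$$
*Then $Z$ is normal and irreducible. If $L$ is a line bundle on $X$ and $\pi^*L$ extends to a $G$-linearized line bundle $\mathcal L$ on $Y$, then*
$$\mathrm H^0(X,\mathrm S^dT_X\otimes L)=\mathrm H^0(Z,\mathcal L)^G_d .$$

**Proof.** The scheme $Z^s$ is the total space of $\pi^*T_X^*$. It is smooth and irreducible of dimension $2\dim Y-\dim G$. By descent, the formula holds with $Z^s$ in place of $Z$.

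Since $Z$ is defined by $\dim G$ equations, each of its components has dimension at least $2\dim Y-\dim G$. By (1), $Z^s$ is dense, and $Z$ is a local complete intersection that is smooth in codimension one. Hence $Z$ is normal, and sections extend uniquely from $Z^s$ to $Z$. ∎

### 2.2. A numerical inequality

For $\beta=(a_1,b_1)$ and $\gamma=(a_2,b_2)$ in $\mathbb Z^2$, put $q(\beta)=a_1^2+b_1^2-ma_1b_1$ and
$$B(\beta,\gamma)=q(\beta)+q(\gamma)-q(\beta+\gamma)=m(a_1b_2+a_2b_1)-2a_1a_2-2b_1b_2 .$$

**Lemma 2.2.** *Let $m,a,b$ be as in Theorem 1.2, and put $\alpha=(a,b)$.*

*(i) If $\alpha=\beta+\gamma$ with $\beta,\gamma\in\mathbb N^2$ nonzero, then $B(\beta,\gamma)\ge3$.*

*(ii) If $\alpha=\beta_1+\dots+\beta_t$ with $t\ge2$ and all $\beta_l\in\mathbb N^2$ nonzero, then $\sum_l q(\beta_l)\ge q(\alpha)+t+1$.*

**Proof.** (i) Put $c_1=mb-2a$ and $c_2=ma-2b$, so that $c_1\ge c_2\ge1$.

If $a_1=0$, then $B(\beta,\gamma)=b_1(c_2+2b_1)\ge3$. If $b_1=0$, then $B(\beta,\gamma)=a_1(c_1+2a_1)\ge3$. By symmetry we may therefore assume that $a_1,a_2,b_1,b_2$ are all positive.

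Then $a\ge2$, and coprimality gives $b>a$. Thus $c_1\ge3b-2a\ge5$. Expanding the right-hand side, one checks that
$$B(\beta,\gamma)=c_1\frac{a_1a_2}{a}+c_2\frac{b_1b_2}{b}+\frac{m\,(a_1b_2-a_2b_1)^2}{ab}.$$
Since $a_1a_2/a\ge1/2$, the integer $B(\beta,\gamma)$ is at least $5/2$, hence at least 3.

(ii) By (i),
$$\sum_l q(\beta_l)-q(\alpha)=\frac12\sum_lB(\beta_l,\alpha-\beta_l)\ge\frac{3t}2\ge t+1.\qquad∎$$

### 2.3. Linear spaces of matrices

**Lemma 2.3.** *Let $m\ge4$. A subspace of codimension at most 3 in the space of all $m\times m$ matrices, or in the space of symmetric ones, contains an invertible matrix.*

**Proof.** Intersecting with the symmetric matrices reduces the first case to the second. We may assume that the codimension is exactly 3.

The subspaces of codimension 3 consisting of degenerate quadratic forms make up a closed $\mathrm{GL}(m)$-invariant subset of a Grassmannian. Suppose it is nonempty. Then it contains a Borel-fixed point $P$. The space $P$ is spanned by monomials $z_iz_j$, and lowering an index of such a monomial gives another monomial of $P$.

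If $z_iz_{m+1-i}\notin P$ for some $i$, then raising the indices one step at a time up to $z_m^2$ gives $m\geq 4$ distinct monomials outside $P$. This is impossible. Hence $P$ contains the nondegenerate form $\sum_iz_iz_{m+1-i}$, a contradiction. ∎

## 3. Kronecker modules

This section verifies condition (1) for the spaces $N$. Here and in Section 4, the integers $m,a,b$ are as in Theorem 1.2.

### 3.1. The moduli space

Let $U$ and $W$ be vector spaces of dimensions $a$ and $b$, and put
$$R=\mathrm{Hom}(U,W)^m,\qquad G=(\mathrm{GL}(U)\times\mathrm{GL}(W))/\mathbb C^* .$$
The character group of $G$ is generated by $\chi=\det_W^{\,a}\det_U^{-b}$.

A *submodule* of $x=(x_1,\dots,x_m)\in R$ is a pair of subspaces $(U',W')$ with $x_i(U')\subset W'$ for all $i$. The point $x$ is *stable* if $b\dim U'<a\dim W'$ for every nonzero proper submodule. Since $a$ and $b$ are coprime, semistability and stability agree. The stable locus $R^s$ is a principal $G$-bundle over the smooth projective variety $N$, and $\chi$ defines an ample line bundle $\mathcal O(1)$ on $N$ ([Dr], [Ki]). The sections of $\mathcal O(j)$ are the functions $f$ on $R^s$ with $f(gx)=\chi(g)^jf(x)$.

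**Lemma 3.1.** *The complement of $R^s$ has codimension at least 2 in $R$. Moreover $\mathrm{Pic}\,N=\mathbb Z\cdot\mathcal O(1)$ and $\det T_N=\mathcal O(m)$.*

**Proof.** A non-stable point has a nonzero proper submodule of dimension $\beta=(a_1,b_1)$, with quotient of dimension $\gamma=(a_2,b_2)$, such that $a_1b_2\ge a_2b_1$. Preserving a given pair of subspaces of dimension $\beta$ imposes $ma_1b_2$ linear conditions, and the pair depends on $a_1a_2+b_1b_2$ parameters. The codimension is therefore at least
$$ma_1b_2-a_1a_2-b_1b_2=\tfrac12\big(B(\beta,\gamma)+m(a_1b_2-a_2b_1)\big)\ge\tfrac32,$$
by Lemma 2.2(i).

It follows that $\mathrm{Pic}\,N$ is the character group of $G$. Finally, $G$ acts trivially on $\det\mathfrak g$ and by $\chi^m$ on $\det R$. ∎

### 3.2. The zero fibre of the moment map

Identify $R^*$ with $\mathrm{Hom}(W,U)^m$ by the trace. Then $Z\subset R\times R^*$ is defined by
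$$\sum_iy_ix_i=0,\qquad\sum_ix_iy_i=0.\tag{2}$$
Let $\mathrm{End}(x)$ be the space of pairs $(g_U,g_W)$ with $g_Wx_i=x_ig_U$ for all $i$. The fibre of $Z$ over $x$ has dimension
$$\dim R-a^2-b^2+\dim\mathrm{End}(x).\tag{3}$$

**Proposition 3.2.** *Condition (1) holds for $Y=R$ and $Y^s=R^s$.*

**Proof.** Let $R_e$ be the locally closed subset where $\dim\mathrm{End}(x)=e$. Over the open set $R_1$, the scheme $Z$ is a vector bundle, and its total space has dimension $2\dim R-\dim G$. By Lemma 3.1, the part over $R_1\setminus R^s$ satisfies the required bound.

To treat $e\ge2$, consider
$$I=\{(x,g)\ :\ g\in\mathrm{End}(x),\ g\text{ is not scalar}\}.$$
Projection to $R$ shows that $\dim R_e+e\le\dim I$ whenever $e\geq 2$ and $R_e$ is nonempty.

We bound $\dim I$ using the other projection. For an eigenvalue $\lambda$ of $g=(g_U,g_W)$ and an integer $p\ge1$, take the dimension vector of
$$\ker(g-\lambda)^p/\ker(g-\lambda)^{p-1}.$$
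List the nonzero vectors so obtained as $\beta_l=(a_l,b_l)$, for $1\le l\le t$. Their sum is $\alpha$, and $t\ge2$ because $g$ is not scalar.

By the theory of the Jordan form, the centralizer of $g$ in $\mathrm{GL}(U)\times\mathrm{GL}(W)$ has dimension $\sum(a_l^2+b_l^2)$. The space of maps $U\to W$ intertwining $g_U$ and $g_W$ has dimension $\sum a_lb_l$. There are at most $t$ distinct eigenvalues. So the part of $I$ with a given Jordan type, with the eigenvalues allowed to vary, has dimension at most
$$t+a^2+b^2-\sum_l(a_l^2+b_l^2)+m\sum_la_lb_l=t+a^2+b^2-\sum_lq(\beta_l).$$
By Lemma 2.2(ii), this is at most $a^2+b^2-q(\alpha)-1=\dim R-1$.

There are finitely many Jordan types, so $\dim R_e+e\le\dim R-1$. By (3), the part of $Z$ over $R_e$ has dimension at most
$$2\dim R-a^2-b^2-1=2\dim R-\dim G-2.\qquad∎$$

## 4. Sections of $\mathrm S^dT(j)$ on the moduli space

We now prove Theorem 1.2 and deduce Theorem 1.1.

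### 4.1. Computation of the invariants

The equations (2) are bilinear, so $\mathbb C[Z]$ is bigraded by the degrees in $x$ and in $y$.

**Proposition 4.1.** *The space $\mathrm H^0(N,\mathrm S^dT_N(j))$ is the space of semi-invariants of weight $\chi^j$ in $\mathbb C[Z]$ of bidegree $(d+abj,\,d)$.*

**Proof.** By Lemma 2.1 and Proposition 3.2, it is the space of semi-invariants of weight $\chi^j$ and degree $d$ in $y$. The element $(\mathrm{id}_U,t\,\mathrm{id}_W)$ of $G$ sends $(x,y)$ to $(tx,t^{-1}y)$, and $\chi$ takes the value $t^{ab}$ on it. Hence the degree in $x$ is $d+abj$. ∎

**Proof of Theorem 1.2.** The Picard number and the index are given by Lemma 3.1.

(i) If $j=-k$ and $d<abk$, the degree in $x$ is negative.

(ii) If $j=-k$ and $d=abk$, the degree in $x$ is zero. The part of $\mathbb C[Z]$ of bidegree $(0,d)$ is $\mathbb C[R^*]_d$, the representation dual to $\mathbb C[R]_d$. By complete reducibility, its semi-invariants of weight $\chi^{-k}$ are dual to the semi-invariants of weight $\chi^k$ in $\mathbb C[R]_d$. These form $\mathrm H^0(\mathcal O(k))$.

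(iii) The part of $\mathbb C[Z]$ of bidegree $(1,1)$ is $\mathrm{End}(R)/\mathfrak g$. The representation $R$ is a sum of $m$ copies of an irreducible representation, so $\dim\mathrm{End}(R)^G=m^2$. The centre of $\mathfrak g$ has dimension one. Hence $\dim \mathrm H^0(T_N)=m^2-1$.

(iv) Summing over $d$ and $j$ gives the ring $\mathbb C[Z]^{\mathrm{SL}(U)\times\mathrm{SL}(W)}$, which is finitely generated.

Finally, (i) gives $\tau(N)\le1/(ab)$. Since $\mathcal O(1)$ is ample, (ii) gives equality. ∎

### 4.2. The examples

**Proof of Theorem 1.1.** Take $N=N(m;a,a+1)$ with $a\ge3$. Then $a+1<3a/2\le ma/2$, so Theorem 1.2 applies and $T_N$ is big. We have
$$\dim N=(m-2)\,a(a+1),\qquad\dim\mathrm{Aut}(N)=m^2-1 .$$
For $a$ large, the difference is at least $c$. ∎

**Corollary 4.2.** *Let $\mathbf M_r$ be the moduli space of stable sheaves on $\mathbb P_2$ of rank $r\ge5$, with $c_1=-1$ and $c_2=r-1$. Then $\mathbf M_r$ is a Fano manifold of Picard number one and dimension $(r-1)(r-2)$. It is not quasi-homogeneous, and*
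$$\tau(\mathbf M_r)=\frac1{(r-1)(r-2)}.$$

**Proof.** These moduli spaces have height zero in the sense of Drézet. By [Dr], the resolutions
$$0\to\mathcal O(-2)^{r-1}\to\mathcal O(-1)^{2r-1}\to F\to0$$
give an isomorphism $\mathbf M_r\simeq N(3;r-1,2r-1)$. Reflection and transposition identify this space with $N(3;r-2,r-1)$, to which Theorem 1.2 applies. Its dimension is at least 12, while its automorphism group has dimension 8. ∎

## 5. Quotients of Grassmannians by SL(2)

This section proves Theorem 1.3, whose notation we use. In particular $\dim U=2$. Put $G=\mathrm{PGL}(U)$, and let $A$ be the Plücker line bundle on $Y$. Let $\mathfrak a=\mathrm H^0(T_Y)$. This Lie algebra is $\mathfrak{sl}(V\otimes U)$ for the ordinary Grassmannian and $\mathfrak{sp}(V\otimes U)$ for the Lagrangian one.

### 5.1. The quotient

**Lemma 5.1.** *Every semistable point of $Y$ is stable. The group $G$ acts freely on $Y^s$, and $Y\setminus Y^s$ has codimension at least 5.*

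**Proof.** By the Hilbert–Mumford criterion, $L\in Y$ is semistable if and only if
$$\dim\big(L\cap(V\otimes u)\big)\le m/2\quad\text{for all nonzero }u\in U.$$
It is stable if and only if these inequalities are strict. The two conditions agree because $m$ is odd.

The stabilizer of a stable point $L$ is finite. A nontrivial element of it would be represented by an automorphism of $U$ with two distinct eigenvalues, with eigenvectors $u_1,u_2$. Then $L$ would be the sum of its intersections with $V\otimes u_1$ and $V\otimes u_2$, contradicting stability.

Put $i=(m+1)/2\ge3$. For fixed $u$, the condition $\dim(L\cap(V\otimes u))\ge i$ defines a Schubert variety. Its codimension is $i^2$ in the ordinary case. In the Lagrangian case it is $i(i+1)/2$, because $V\otimes u$ is Lagrangian. Letting $u$ vary in $\mathbb P(U)$ lowers the codimension by at most one. ∎

Thus $\pi:Y^s\to X$ is a principal $G$-bundle, and $X$ is smooth and projective. The element $-1\in\mathrm{SL}(U)$ acts on $A$ by $(-1)^m=-1$. Hence $\mathrm{Pic}\,X$ is generated by an ample line bundle $\mathcal O(1)$ with $\pi^*\mathcal O(1)=A^2$. Since $\det T_Y$ is $A^{2m}$ or $A^{m+1}$, the variety $X$ is Fano, of index $m$ or $(m+1)/2$ respectively.

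### 5.2. Vector fields

**Proof of Theorem 1.3(ii).** On $Y^s$ we have the exact sequence
$$0\to\mathfrak g\otimes\mathcal O\to T_Y\to\pi^*T_X\to0 .$$
The complement of $Y^s$ has codimension at least 3. Local cohomology therefore gives
$$\mathrm H^0(Y^s,\mathcal O)=\mathbb C,\qquad\mathrm H^1(Y^s,\mathcal O)=0,\qquad\mathrm H^0(Y^s,T_Y)=\mathfrak a .$$
Taking invariants, we obtain $\mathrm H^0(T_X)=(\mathfrak a/\mathfrak g)^G=\mathfrak a^G$.

In the Lagrangian case,
$$\mathfrak a\simeq(\mathrm S^2V\otimes\mathrm S^2U)\oplus(\Lambda^2V\otimes\Lambda^2U),$$
so $\mathrm H^0(T_X)=\mathfrak{so}(V)$. Every orbit therefore has codimension at least
$$\Big(\frac{m(m+1)}2-3\Big)-\frac{m(m-1)}2=m-3 .$$

In the ordinary case, $\mathrm H^0(T_X)=\mathfrak{sl}(V)$. Choose a basis of $U$. A general $L\subset V\oplus V$ is the graph of a diagonalizable endomorphism of $V$, so it is fixed by a maximal torus of $\mathrm{SL}(V)$. The general orbit, and hence every orbit, has dimension at most $m^2-m$. Since $\dim X=m^2-3$, the assertion follows. ∎

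### 5.3. The determinant tensor

We have
$$T^*Y=\{(L,y)\in Y\times\mathfrak a\ :\ \mathrm{Im}\,y\subset L\subset\ker y\}.$$
The subscheme $Z$ is defined by the orthogonality of $y$ to $\mathfrak g$. By Lemma 5.1, $\dim(Z\setminus Z^s)\le2\dim Y-5$, which is condition (1). So $Z$ is normal and irreducible, and
$$\mathrm H^0(X,\mathrm S^dT_X(-k))=\mathrm H^0(Z,A^{-2k})^G_d.\tag{4}$$

Each $(L,y)$ gives a map $(V\otimes U)/L\to L$ between spaces of dimension $m$. Its determinant is an element
$$\delta\in\mathrm H^0(Z,A^{-2})^G_m .$$
Over a stable point, the fibre of $Z$ has codimension 3 in the space of $m\times m$ matrices, or of symmetric ones. Hence $\delta\ne0$, by Lemma 2.3. Let $\Delta\subset Z$ be its zero locus.

**Lemma 5.2.** *Every regular function on $Z\setminus\Delta$ extends to $Z$.*

**Proof.** The map $p:Z\to\mathfrak a$, $(L,y)\mapsto y$, is proper. The equations of $Z$ involve only $y$, so each nonempty fibre of $p$ is a whole fibre of $T^*Y\to\mathfrak a$.

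If $y$ has rank $\rho$, this fibre is the Grassmannian, ordinary or Lagrangian, of $(m-\rho)$-dimensional subspaces of $\ker y/\mathrm{Im}\,y$, a space of dimension $2(m-\rho)$. It is a point if $\rho=m$, and it is irreducible of positive dimension if $\rho<m$.

Let $p':Z\to Z'$ be the first map in the Stein factorization of $p$. The variety $Z'$ is normal, and $p'$ restricts to an isomorphism $Z\setminus\Delta\simeq Z'\setminus p'(\Delta)$. The divisor $\Delta$ is a union of fibres of positive dimension, so $p'(\Delta)$ has codimension at least 2 in $Z'$. A function on $Z\setminus\Delta$ therefore extends to $Z'$, and its pull-back is the required extension. ∎

### 5.4. End of the computation

**Proof of Theorem 1.3(i).** By (4), multiplication by $\delta^k$ gives an injection
$$\mathrm H^0(\mathrm S^{d-mk}T_X)\longrightarrow\mathrm H^0(\mathrm S^dT_X(-k)).$$
Let $\sigma$ belong to the target. Then $\sigma/\delta^k$ is an invariant regular function on $Z\setminus\Delta$, homogeneous of degree $d-mk$. By Lemma 5.2 it is regular on $Z$. If $d<mk$, it vanishes, because $Z^s$ is a vector bundle. Otherwise it lies in $\mathrm H^0(\mathrm S^{d-mk}T_X)$, by (4). So the injection is bijective.

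The target is thus zero for $d<mk$ and one-dimensional for $d=mk$. Hence $\tau(X)=1/m$. ∎

## 6. Conclusion

For Fano manifolds of Picard number one, bigness of the tangent bundle gives no bound on the codimension of the orbits, even when the index is fixed at any value $m\ge3$. The smallest examples obtained here have dimension 12: the moduli space $\mathbf M_5$, and the Lagrangian quotient with $m=5$.

All our examples have an automorphism group of positive dimension. The arguments above do not decide whether a Fano manifold of Picard number one with big tangent bundle can have a finite automorphism group.

## References

[BBFR] P. Belmans, A.-M. Brecan, H. Franzen, M. Reineke, *Vector fields and admissible embeddings for quiver moduli*, arXiv preprint (2023).

[CB1] W. Crawley-Boevey, *Geometry of the moment map for representations of quivers*, Compositio Math. 126 (2001).

[CB2] W. Crawley-Boevey, *Normality of Marsden–Weinstein reductions for representations of quivers*, Math. Ann. 325 (2003).

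[Dr] J.-M. Drézet, *Fibrés exceptionnels et variétés de modules de faisceaux semi-stables sur $\mathbb P_2(\mathbb C)$*, J. reine angew. Math. 380 (1987).

[FL] B. Fu, J. Liu, *Normalized tangent bundle, varieties with small codegree and pseudoeffective threshold*, J. Inst. Math. Jussieu 23 (2024).

[FRS] H. Franzen, M. Reineke, S. Sabatini, *Fano quiver moduli*, Canad. Math. Bull. 64 (2021).

[HL] A. Höring, J. Liu, *Fano manifolds with big tangent bundle: a characterisation of $V_5$*, Collect. Math. 74 (2023).

[HLS] A. Höring, J. Liu, F. Shao, *Examples of Fano manifolds with non-pseudoeffective tangent bundle*, J. London Math. Soc. 106 (2022).

[Hs] J.-C. Hsiao, *A remark on bigness of the tangent bundle of a smooth projective variety and D-simplicity of its section rings*, J. Algebra Appl. 14 (2015).

[Ka] V. Kac, *Infinite root systems, representations of graphs and invariant theory*, Invent. Math. 56 (1980).

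[Ki] A. King, *Moduli of representations of finite dimensional algebras*, Quart. J. Math. 45 (1994).

[Li] J. Liu, *Fano foliations with small algebraic ranks*, Adv. Math. 423 (2023).

[Ma] D. Mallory, *Bigness of the tangent bundle of del Pezzo surfaces and D-simplicity*, Algebra Number Theory 15 (2021).

[Sm] K. Smith, *The D-module structure of F-split rings*, Math. Res. Lett. 2 (1995).
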